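# The optimal discrepancy of stochastic online carpooling on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edges sampled independently from a graph $G$ must be oriented online so that indegrees and outdegrees stay close. We determine the optimal discrepancy, up to absolute constants, for every $n$-vertex graph and every horizon $T\ge n^3$. For every $\Delta$-regular graph and every $T\ge n$, it is $\Theta(\min\{\Delta,(\log T/\log\Delta)^{1/3}\}+\log\log 3\Delta)$. We also find the exact value of the deterministic game, which is $(6T)^{1/3}+O(1)$.

## 1. Introduction

Edges, called *requests*, arrive on a set $V$ of $n$ vertices and must be oriented immediately. The head of an edge *receives* and the tail *sends*. Let $x_t(v)$ be the indegree minus the outdegree of $v$ after $t$ requests, and let $M_T=\max_{t\le T}\|x_t\|_\infty$.

In the stochastic model, the requests are independent uniform edges of a simple graph $G=(V,E)$ with $E\neq\emptyset$. Write $\mathrm{OPT}(G,T)$ for the infimum of $\mathbb E M_T$ over online algorithms, which may be randomized and may know $G$ and $T$. Logarithms are natural.

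### Previous results

Against adversarial requests, deterministic algorithms incur $\Omega(\min\{T^{1/3},n\})$, by Ajtai et al. [2]. Bansal, Prabhu, Singla and Sundaram [6] proved that Greedy, which lets the lower endpoint receive, achieves $\min\{4T^{1/3},n\}$.

For random requests, Ajtai et al. obtained $O(\log\log n)$ on the complete graph, and Fiat et al. [7] showed that sparse graphs can be harder. On general graphs, the polylogarithmic bound of [8] was improved to $O(\sqrt{\log T})$ in [9, 1]. The best current results are as follows.

* **Regular graphs, $T=O(n)$.** Bansal et al. [6] prove $O((\log n)^{1/3})$, and $O((\log n/\log\Delta)^{1/3}+\log\log n)$ when the degree is $\Delta=\Omega(\log^3n)$. They show that the cube-root term is necessary on disjoint unions of cliques.
* **Arbitrary graphs and horizons.** Lei [10] proves $O((\log T)^{1/3})$, even against an oblivious adversary. This answers questions of [6, 9]. It is optimal for the worst graph, but does not depend on $G$.
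* **Uniformly random pairs.** For random 2-sparse binary or signed vectors, an analogue of $G=K_n$, Wengiel [11] proves $\Theta(\log\log n+(\log T/\log n)^{1/3})$ for $n\le T\le e^{cn}$, building on [3]. The cube-root lower bound there also applies to carpooling on $K_n$.

### New results

Let $\Delta(\cdot)$ denote maximum degree, and put $\Delta=\Delta(G)$. Let $G_d$ be the subgraph induced by the vertices whose degree in $G$ is at most $d$. Define
$$\rho(G,T)=\max_{d\ge2}\ \min\Big\{\Delta(G_d),\ \Big(\frac{\log T}{\log d}\Big)^{1/3}\Big\}.$$

**Theorem 1.** For every graph $G$ and every $T\ge n$, some online algorithm achieves
$$M_T=O\big(\rho(G,T)+\log\log3\Delta\big)$$
in expectation and with probability at least $1-4T^{-2}$. If moreover $T\ge n^3$ or $G$ is regular, every online algorithm has $M_T=\Omega(\rho(G,T)+\log\log3\Delta)$ with probability at least $1/2$. All constants are absolute.

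**Corollary 2.** For every $\Delta$-regular graph with $\Delta\ge2$ and every $T\ge n$,
$$\mathrm{OPT}(G,T)=\Theta\Big(\min\Big\{\Delta,\Big(\frac{\log T}{\log\Delta}\Big)^{1/3}\Big\}+\log\log3\Delta\Big).$$

Theorem 1 removes all three hypotheses of the refined stochastic bound of [6]: regularity, large degree, and $T=O(n)$. Its lower bound holds graph by graph.

The bound is never larger than Lei's, up to a constant, and can be exponentially smaller. For example, with minimum degree $n^{\Omega(1)}$ and a polynomial horizon, it is $O(\log\log n)$ instead of $O((\log n)^{1/3})$. No expansion is assumed.

We also sharpen the deterministic theorem of [6] to an exact formula.

**Theorem 3.** On every request sequence, Greedy needs at least $(D^3+5D)/6$ requests to reach discrepancy $D$. Given enough vertices, an adversary can force discrepancy $D$ against any deterministic algorithm with exactly this many requests.

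All requests in this paper have unit weight, whereas [6] also allows weights. The algorithm in Theorem 1 uses Lei's rule as a subroutine, and that rule is not known to run in polynomial time.

The main step of the upper bound shows that, under random arrivals, a subgaussian estimate improves itself. When degrees are at least $d$, its exponent gains a factor $\log d$ above height $O(\log\log d)$. Sections 3 and 4 prove this in two ranges, uniformly in time.

## 2. Tools

Write $x(R)=\sum_{u\in R}x(u)$, and let $\mathbf 1_R$ and $\mathbf 1_u$ be indicator vectors. We use one external result.

**Lei's rule** [10, Proposition 3.4]. *There is a randomized online algorithm, depending only on $n$, with the following properties on every fixed request sequence.*

* **(P1)** *If $u$ receives from $v$ at time $t$, then $x_{t-1}(u)\le x_{t-1}(v)+27$.*
* **(P2)** *$\mathbb E\exp\langle\theta,x_t\rangle\le\exp(25\|\theta\|_2^2)$ for all $t$ and all $\theta\in\mathbb R^V$.*

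By conditioning on the requests, both properties hold for random inputs. Both also hold for $-x_t$, so it suffices to prove upper tail bounds. By (P2), for $L\ge0$,
$$\Pr[x_t(R)\ge L|R|]\le\exp(-L^2|R|/100).\tag{1}$$

In Sections 2–4, $x_t$ is produced by Lei's rule on independent uniform edges. When analysing one step we write $x=x_{t-1}$ and $x'=x_t$. The request of that step is independent of $x$. Fix $K=1000$.

The first lemma is an exponential-moment version of Lei's backward witness argument [10, Section 4], which builds on the spreadness lemma of [6].

**Lemma 4.** Let $\lambda\ge2$, $B\ge0$, and let $1\le D\le n$ be an integer. Suppose that $\mathbb E e^{\lambda Dx_t(R)}\le e^{\lambda D^2B}$ for all $t$ and all $R$ of size $D$. Then, for all $t$, $v$ and $y\ge0$,
$$\Pr[x_t(v)\ge B+(16+y)D]\le e^{-y\lambda D^3}.$$

*Proof.* For $|R|=j\le D$, put
$$\phi_R(x)=x(R)-j\big(B+yD+16(D-j)\big),\qquad F_R=(e^{\lambda D\phi_R}-1)_+.$$
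We show by induction on $t$ that $\mathbb EF_R(x_t)\le e^{-y\lambda D^3}$ for all such $R$. This is immediate for $t=0$ and for $R=\emptyset$. For $j=D$ it follows from the hypothesis.

Let $0<j<D$. Only a request $uw$ with $u\in R$ and $w\notin R$ changes $\phi_R$. If $u$ sends, then $\phi_R(x')=\phi_R(x)-1$. If $u$ receives, then (P1) gives
$$\phi_{R+w}(x)+\phi_{R-u}(x)=2\phi_R(x)+x(w)-x(u)+32\ge2\big(\phi_R(x')+1\big).$$
In both cases,
$$F_R(x')\le e^{-\lambda D}\big(F_R(x)+F_{R+w}(x)+F_{R-u}(x)\big).$$
Since $3e^{-\lambda D}\le1$, conditioning on the request completes the induction. Finally, $F_{\{v\}}\ge1$ on the event in the statement. ∎

**Lemma 5 (averaging).** Let $\theta\in\mathbb Z_{\ge0}^V$ with $g=\theta_u-\theta_v\ge2$. Put $j=\lfloor g/2\rfloor$ and $\bar\theta=\theta-j\mathbf 1_u+j\mathbf 1_v$. If $u$ receives from $v$, then
$$\langle\theta,x'\rangle-K\|\theta\|_2^2\le\langle\bar\theta,x\rangle-K\|\bar\theta\|_2^2-K-30j.$$

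*Proof.* By (P1), $\langle\theta,x'\rangle-\langle\bar\theta,x\rangle\le g+27j\le15jg$. Also $\|\theta\|_2^2-\|\bar\theta\|_2^2=2j(g-j)\ge jg$. Finally, $(K-15)jg\ge K+30j$. ∎

## 3. Degrees much larger than the discrepancy

**Proposition 6.** There are absolute constants $C,d_0$ with the following property. Suppose every edge has an endpoint of degree at least $d\ge d_0$. Then, for every integer $1\le D\le d^{1/5}$, every $s\ge1$, and all $t,v$,
$$\Pr[x_t(v)\ge C(sD+\log\log d)]\le d^{-sD^3}.$$

Call a vertex *large* if its degree is at least $d$. The other vertices form an independent set $W$.

**Lemma 7.** Let $\lambda\ge2$, $L\ge0$, $N\ge1$, and let $k$ be an integer with $102\lambda N\le k\le e^{-2\lambda}d/2$. Suppose that
$$\Pr[x_t(R)\ge Lk]\le e^{-4\lambda k}\quad\text{for all $t$ and all $R$ of size $k$.}\tag{2}$$
Then, for all $t$ and all $\theta\in\mathbb Z_{\ge0}^V$ with $\|\theta\|_2^2\le N$,
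$$\mathbb Ee^{\lambda\langle\theta,x_t\rangle}\le\exp\big(\lambda(L+30)\|\theta\|_1+\lambda K\|\theta\|_2^2\big).$$

*Proof.* Put
$$\phi_\theta(x)=\langle\theta,x\rangle-L\|\theta\|_1-30\,\theta(W)-K\|\theta\|_2^2,\qquad F_\theta=e^{\lambda\phi_\theta}.$$
We prove by induction on $t$ that $\mathbb EF_\theta(x_t)\le1$ for all these $\theta$. This is clear when $t=0$ or $\theta=0$.

*Few neighbours are high.* For a large vertex $u$, let $\pi_u$ be the fraction of its neighbours $v$ with $x(v)\ge L$. Put $\varepsilon=e^{-2\lambda}$. If $\pi_u>\varepsilon$, a uniformly random $k$-set of neighbours consists entirely of such vertices with probability at least $(\varepsilon/2)^k$, because $k\le\varepsilon d/2$. Hence (2) gives
$$\Pr[\pi_u>\varepsilon]\le(2/\varepsilon)^ke^{-4\lambda k}\le e^{-\lambda k}\le e^{-102\lambda^2N}.$$
By (P2), $\mathbb EF_\theta(x)^2\le e^{100\lambda^2N}$. The induction hypothesis and Cauchy–Schwarz now give
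$$\mathbb E[\pi_uF_\theta(x)]\le\varepsilon+e^{-\lambda^2N}\le2e^{-2\lambda}.\tag{3}$$

*One step.* Requests that miss the support of $\theta$ do not change $F_\theta$. Consider a request $uv$ that meets the support, with $g=\theta_u-\theta_v\ge0$. Call it *risky* if $x(u),x(v)\ge L$ and it has a large endpoint in the support. There are five cases.

1. $g=0$. Then $\phi_\theta$ is unchanged, and both endpoints lie in the support. Unless the request is risky, some endpoint $z$ has $x(z)<L$, and then $\phi_\theta(x')\le\phi_{\theta-\mathbf 1_z}(x)-K$.
2. $g\ge1$ and $u$ sends. Then $\phi_\theta(x')\le\phi_\theta(x)-1$.
3. $g\ge2$ and $u$ receives. Lemma 5 gives $\phi_\theta(x')\le\phi_{\bar\theta}(x)-K$.
4. $g=1$, $u$ receives, and $u\in W$. Then $v\notin W$, and (P1) gives $\phi_\theta(x')\le\phi_{\theta-\mathbf 1_u+\mathbf 1_v}(x)+28-30$.
5. $g=1$, $u$ receives, and $u$ is large. Then $\phi_\theta$ increases by $1$. Unless the request is risky, (P1) gives $x(u)<L+27$, and then $\phi_\theta(x')\le\phi_{\theta-\mathbf 1_u}(x)+28-K$.

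Thus there are $\theta',\theta''\in\mathbb Z_{\ge0}^V$, of norm at most $\|\theta\|_2$ and depending only on $\theta$ and the request, such that
$$F_\theta(x')\le e^{-\lambda}\big(F_{\theta'}(x)+F_{\theta''}(x)\big)+e^\lambda F_\theta(x)\mathbf 1[\text{risky}].$$

At least $\frac12\sum_{u\in\operatorname{supp}\theta}\deg u$ edges meet the support. At most $\sum_u\pi_u\deg u$ of them are risky, where the sum is over large vertices of the support. By (3), conditional on the request meeting the support,
$$\mathbb EF_\theta(x')\le2e^{-\lambda}+e^\lambda\cdot2\cdot2e^{-2\lambda}=6e^{-\lambda}\le1.\qquad∎$$

*Proof of Proposition 6.* We iterate the lemma, in the spirit of layered induction [5]. Let $J$ be the largest integer with $2^J\le\frac18\log d$. Define
$$\lambda_j=2^j,\qquad L_j=1100j,\qquad k_{J+1}=D^3,\qquad k_j=102\lambda_jk_{j+1}.$$
For large $d$ and $1\le j\le J$,
$$k_j\le d^{3/5}(13\log d)^J\le d^{3/4}/2\le e^{-2\lambda_j}d/2.$$

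We claim that (2) holds for $(\lambda_j,L_j,k_j)$ for all $j\le J$. For $j=1$ this follows from (1). Given the claim for $j$, apply Lemma 7 with $N=k_{j+1}$ and $\theta=\mathbf 1_R$, where $|R|=k_{j+1}$. Markov's inequality gives
$$\Pr[x_t(R)\ge L_{j+1}|R|]\le e^{-70\lambda_j|R|}\le e^{-4\lambda_{j+1}|R|},$$
which is the claim for $j+1$.

Now apply Lemma 7 at $j=J$ with $N=D^3$ and $\theta=D\mathbf 1_R$, where $|R|=D$. This gives the hypothesis of Lemma 4 with $\lambda=\lambda_J>\frac1{16}\log d$ and $B=L_J+30+KD$. Take $y=16s$ and note that $L_J=O(\log\log d)$. ∎

## 4. Degrees polynomial in the discrepancy

When degrees are close to $D$, estimate (1) no longer rules out an entirely high neighbourhood at the required probability scale. We instead modify the test functions so that few edges can increase them.

**Proposition 8.** There are absolute constants $C,D_0$ with the following property. Let $D\ge D_0$ be an integer. Suppose all degrees are at most $D^5$ and every edge has an endpoint of degree at least $D$. Then, for every $s\ge1$ and all $t,v$,
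$$\Pr[x_t(v)\ge CsD]\le D^{-sD^3}.$$

*Proof.* Throughout, $D$ is sufficiently large. Set
$$\lambda=\tfrac1{100}\log D,\qquad r=D\lceil\log^4D\rceil,\qquad\kappa=D/r,\qquad m=6K/\kappa.$$
Then $e^{-\lambda K}=D^{-10}$ and $m\le r$.

Let $\mathcal T$ be the set of $\theta\in\{0,\dots,D\}^V$ whose support has size at most $2r$. Call $\theta_u$ the *level* of $u$, and let $r_k=|\{u:\theta_u\ge k\}|$. Define
$$Q(\theta)=5D\|\theta\|_1+K\|\theta\|_2^2+\frac{\|\theta\|_1^2}{D}-\kappa\sum_{k=1}^Dr_k^2,$$
and put $\phi_\theta(x)=\langle\theta,x\rangle-Q(\theta)$ and $F_\theta=e^{\lambda\phi_\theta}$.

Since $\kappa r_k\le2D$ and $\sum_kr_k=\|\theta\|_1$, we have $Q(\theta)\ge\|\theta\|_1^2/D$. In particular $F_\theta(0)\le1$. Let
$$M=\sup_{t\ge0,\ \theta\in\mathcal T}\mathbb EF_\theta(x_t),$$
which is finite by (P2). We will show that $M\le D$.

Raising $j$ vertices from level $k-1$ to $k$ changes $Q$ by $h_kj-(\kappa-1/D)j^2$. Lowering $j$ vertices from level $k$ to $k-1$ changes it by $-h_kj-(\kappa-1/D)j^2$. Here
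$$h_k=5D+K(2k-1)+2\|\theta\|_1/D-2\kappa r_k\ \ge\ D+K.$$
So raising or lowering such a set $U$ increases $\phi$, respectively, by at least
$$\sum_{v\in U}(x(v)-h_k)+\frac\kappa2|U|^2\qquad\text{or}\qquad\sum_{u\in U}(h_k-x(u))+\frac\kappa2|U|^2.\tag{4}$$

Call an edge *active* if its endpoints have different levels, and let $b$ be the number of active edges. Call $\theta$ *wide* if its support has size greater than $r$. Otherwise call it *fast* if $b\ge D/2$, and *slow* if $b<D/2$.

**Step 1: wide vectors.** If some $u$ in the support has $x_t(u)\le D$, then (4) gives $F_\theta(x_t)\le D^{-10}F_{\theta-\mathbf 1_u}(x_t)$. By (1), the probability that there is no such $u$ is at most $\exp(-D^3\log^4D/100)$. By (P2),
$$\mathbb EF_\theta(x_t)^2\le\exp\big(100\lambda^2D\|\theta\|_1-2\lambda\|\theta\|_1^2/D\big)\le\exp(1250\lambda^3D^3).$$
Cauchy–Schwarz gives $\mathbb EF_\theta(x_t)\le2rD^{-10}M+1$. Hence
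$$\mathbb EF_\theta(x_t)\le1+M/D\quad\text{for all }t.\tag{5}$$

**Step 2: one step for a vector that is not wide.** Only active requests change $F_\theta$. Let $uv$ be active, with $\theta_u>\theta_v$. Call it *dangerous* if $\theta_u=\theta_v+1$ and $x(u)\le x(v)+27$. We claim that
$$F_\theta(x')\le e^{-\lambda}F_\theta(x)+D^{-10}F_{\bar\theta}(x)+e^\lambda F_\theta(x)\mathbf 1[\text{dangerous}],\tag{6}$$
where the middle term is present only if $\theta_u-\theta_v\ge2$.

The first term covers the case that $u$ sends. By (P1), the last covers the case that $u$ receives and the level gap is $1$.

For larger gaps, use Lemma 5. The vector $\bar\theta$ lies in $\mathcal T$ and has the same $\ell_1$-norm as $\theta$. Moreover, $\sum_kr_k^2=\sum_{w,z}\min\{\theta_w,\theta_z\}$ is concave and symmetric in $\theta$, so averaging does not decrease it. This proves (6).

Write $f_t=\mathbb EF_\theta(x_t)$. Since $f_0\le1$, induction on $t$ gives the following principle.

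$(*)$ If, for all $t$, the expectation of $F_\theta(x_t)$ conditional on an active request is at most $\frac12f_{t-1}+\beta$, then $\sup_tf_t\le\max\{1,2\beta\}$.

**Step 3: fast vectors.** Let $S$ consist of the support and its neighbours, so $|S|\le D^7$. A *shift* of size $j$, where $1\le j\le m$, takes $j$ vertices of $S$ on a common level and either raises them all by one or lowers them all by one, staying within $\{0,\dots,D\}$. The result lies in $\mathcal T$.

Call $x$ *unstable* if, for some $j$, a shift of size $j$ increases $\phi$ by at least $Kj$. Summing over shifts,
$$\mathbb E\big[F_\theta(x)\mathbf 1[\text{unstable}]\big]\le\sum_{j\ge1}2D^{7j}D^{-10j}M\le4D^{-3}M.\tag{7}$$

Suppose $x$ is stable, and let $uv$ be dangerous with $\theta_u=k$. Shifts of size one show that $h_k-x(u)<K$ and $x(v)-h_k<K$. These two quantities sum to at least $-27$, so each exceeds $-2K$.

If such edges had $m$ distinct upper endpoints, then by (4) lowering them would increase $\phi$ by at least $-2Km+\kappa m^2/2=Km$, contradicting stability. The same applies to raising $m$ distinct lower endpoints. Hence fewer than $m^2$ dangerous edges join levels $k$ and $k-1$.

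Let $\ell$ be the number of positive levels containing a vertex of degree at least $D$. At most $2r/D$ of these levels have more than $D/2$ vertices. Each of the others contains a vertex with at least $D/2$ active edges. So $\ell\le(2r+4b)/D$.

Every edge has an endpoint of degree at least $D$, so dangerous edges occur for at most $2\ell+1$ values of $k$. As $b\ge D/2$, the fraction of active edges that are dangerous is at most
$$\frac{m^2(2\ell+1)}b\le\frac{m^2(8r/D+10)}D\le D^{-1/2}.$$

By (6) and (7), the conditional expectation in $(*)$ is at most
$$(e^{-\lambda}+e^\lambda D^{-1/2})f_{t-1}+(D^{-10}+4e^\lambda D^{-3})M\le\tfrac12f_{t-1}+\frac M{2D}.$$
Thus (5) also holds for fast vectors.

**Step 4: slow vectors.** Let $uv$ be an edge with $\theta_u=\theta_v+1$, and consider $\theta-\mathbf 1_u$ and $\theta+\mathbf 1_v$, both in $\mathcal T$. One of them, say $\theta^*$, changes the level of a vertex of degree at least $D$. More than $D/2$ edges at that vertex were inactive and now become active. So $\theta^*$ is fast or wide, and satisfies (5). Call the other vector $\theta^\circ$.

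If $uv$ is dangerous, (4) gives $\phi_{\theta^*}+\phi_{\theta^\circ}\ge2\phi_\theta-27$ at $x$. So either $\phi_{\theta^\circ}\ge\phi_\theta+2$ or $\phi_{\theta^*}\ge\phi_\theta-29$. Therefore
$$e^\lambda F_\theta(x)\mathbf 1[\text{dangerous}]\le e^{-\lambda}F_{\theta^\circ}(x)+D^{0.3}F_{\theta^*}(x).$$
By (6), principle $(*)$ applies with
$$\beta=(D^{-10}+e^{-\lambda})M+D^{0.3}(1+M/D)\le M/4+D^{0.3}.$$

**Conclusion.** The three cases together give $M\le M/2+2D^{0.3}$, so $M\le D$. For $|R|=D$ we have $Q(D\mathbf 1_R)\le(K+6)D^3$, and hence
$$\mathbb Ee^{\lambda Dx_t(R)}\le e^{\lambda(K+7)D^3}.$$
Apply Lemma 4 with $B=(K+7)D$ and $y=100s$. ∎

## 5. The upper bound in Theorem 1

Write $\rho=\rho(G,T)$. Let $D$ be the least integer greater than $\max\{\rho,D_0,d_0\}$, and put $d=\max\{D^5,T^{1/D^3}\}$. Partition $E$ into three classes:

* $E_2$ consists of the edges with an endpoint of degree greater than $d$.
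* $E_1$ consists of the edges of $G_d$ with an endpoint whose degree in $G_d$ is at least $D$.
* $E_0$ consists of the remaining edges.

Run separate copies of Lei's rule on $E_1$ and $E_2$. Each copy sees independent uniform edges of its class. Orient successive occurrences of each edge of $E_0$ in alternating directions. The total discrepancy is the sum of the three contributions.

The class $E_0$ has maximum degree less than $D$, so it contributes less than $D$.

The class $E_2$ contains all edges at vertices of degree greater than $d$, so Proposition 6 applies to it. We have $d^{-sD^3}\le T^{-s}$, and $d<\Delta$ if $E_2\ne\emptyset$.

Suppose $E_1\neq\emptyset$. Then $\Delta(G_d)\ge D>\rho$, so the definition of $\rho$ forces $(\log T/\log d)^{1/3}<D$. Hence $d=D^5$ and $D^{-sD^3}\le T^{-s/5}$. The class $E_1$ contains all edges of $G_d$ at vertices of $G_d$-degree at least $D$, so Proposition 8 applies to it.

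Take $s=20$ and a union bound over two copies, two signs, $n\le T$ vertices and $T$ steps. With probability at least $1-4T^{-2}$, we get $M_T=O(D+\log\log3\Delta)$. Since always $M_T\le T$, the bound also holds in expectation. ∎

On a regular graph only one class is nonempty. Thus either alternation or Lei's rule, unchanged, is optimal there.

## 6. The lower bound in Theorem 1

Fix any online algorithm. We treat the two terms separately. Since $M_T\ge1$, we may assume that the term under consideration is large.

Extend the requests and the algorithm beyond step $T$. Assign arrival times by an independent Poisson process of rate $|E|$, so each edge arrives at rate $1$. If $|E|\tau\le T/2$, then with probability $1-o(1)$ at most $T$ requests arrive by time $\tau$.

### 6.1 The cube-root term

As in [2, 6, 11], we wait for the random requests to imitate an adaptive strategy. Our strategy needs only a star and works from any state.

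Let $d$ attain the maximum defining $\rho$. Put $D=\lfloor\rho/10\rfloor$ and $m=4D^3$, so that $d^m\le T^{1/250}$. Choose a star in $G_d$ with centre $c$ and leaves $v_i$, indexed by the integers $|i|<D$. At most $2Dd\le d^2$ edges of $G$ meet its vertices. Define
$$\Psi=\tfrac12x(c)^2+\sum_{|i|<D}i\,x(v_i).$$

While all discrepancies on the star have absolute value less than $D$, we have $|\Psi|<D^3$. In that case *prescribe* the edge $cv_i$ with $i=x(c)$. If this edge arrives and $x(c)$ changes by $\sigma=\pm1$, then $\Psi$ changes by
$$\sigma i+\tfrac12-\sigma i=\tfrac12.$$
Hence $m$ successive prescribed requests force discrepancy at least $D$. Once this happens, prescribe an arbitrary edge of the star.

It follows that each block of $m$ successive requests meeting the star forces discrepancy $D$ with conditional probability at least $d^{-2m}\ge T^{-1/125}$.

**If $T\ge n^3$,** then with probability $1-o(1)$ at least $T^{1/3}$ of the first $T$ requests meet the star. Since $m\le\log T$, some block succeeds with probability $1-o(1)$.

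**If $G$ is regular and $n\le T<n^3$,** take $d=\Delta$. Greedily choose at least $n/\Delta^4\ge n^{0.98}$ centres at pairwise distance at least $4$, with a star at each. No edge meets two stars.

By time $1/\Delta$, the stars are met by independent Poisson numbers of requests, each of mean at least $1$. Each number is at least $m$ with probability at least $m^{-m}\ge\Delta^{-3m}$. Given which star each request meets, the events that requests equal their prescribed edges are independent, since each has a fixed conditional probability given the past.

So the stars receive $m$ successive prescribed requests independently, each with probability at least $\Delta^{-5m}\ge n^{-0.06}$. One of them succeeds with probability $1-o(1)$. The time used is admissible because $|E|/\Delta\le T/2$.

### 6.2 The doubly logarithmic term

We track the sum of the discrepancies at the two ends of an edge. The two ends may be requested at very different rates, so we average over time.

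**Lemma 9.** Let $a\ge b\ge1$. Let $A,B$ be disjoint nonempty vertex sets whose vertices have degrees in $G$ at most $a$ and $b$, respectively. Let $H$ be the set of edges between them. Suppose that
$$N\ge\max\{a|A|,b|B|\}\qquad\text{and}\qquad|H|\ge N/\log^9a.$$
Put $h=\lfloor\frac15\log\log a\rfloor$. With probability $1-o(1)$ as $a\to\infty$, the discrepancy reaches $h/2$ by time $1/b$.

*Proof.* Time is continuous in this proof. We use two standard facts about an increasing process $Y$, started at $0$, with continuous compensator $\Lambda$, both evaluated at a fixed time:

* $\Pr[Y\ge y,\ \Lambda<z]\le z/y$.
* If $Y$ is a counting process, then $\Pr[Y\le z/2,\ \Lambda\ge z]\le4/z$.

To prove them, stop when $\Lambda$ reaches $z$ and apply Markov's or Chebyshev's inequality.

Let $g_k(t)$ count the edges $uw\in H$ with $x_t(u)+x_t(w)\ge k$. Put
$$\mu=N/b,\qquad\gamma_k=\frac1\mu\int_0^{1/b}g_k(t)\,dt,\qquad\varepsilon_0=\lceil\log a\rceil^{-10},\qquad\varepsilon_{k+1}=\varepsilon_k^{12}.$$
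Since $12^h\le\sqrt{\log a}$, we have $\varepsilon_h\ge1/a$ for large $a$.

Let $\mathcal S$ be the event that $\|x_t\|_\infty<h/2$ up to time $1/b$. On $\mathcal S$ we have $\gamma_h=0$. On the other hand, $|H|\ge2\varepsilon_0N$, so $\gamma_0\ge\varepsilon_0$ holds for at least one of the processes $x$ and $-x$. It therefore suffices to prove, for every algorithm, every $k<h$ and $\varepsilon=\varepsilon_k$, that
$$\Pr[\mathcal S,\ \gamma_k\ge\varepsilon,\ \gamma_{k+1}<\varepsilon^{12}]=O(\varepsilon).\tag{8}$$
Note that $a\ge\varepsilon^{-12}$, $h\le1/\varepsilon$, and $\mu\ge|B|\ge|H|/|A|\ge\varepsilon a$.

Put $d_u=a$ for $u\in A$ and $d_u=b$ for $u\in B$. Call an edge of $H$ *good* when its endpoint sum is at least $k$. Call a good edge *rich* if each endpoint $u$ has at least $\varepsilon d_u/4$ good edges. At any time, at most $\varepsilon N/2$ good edges are not rich.

If $\gamma_k\ge\varepsilon$, the number of requests that are rich just before they arrive has compensator at least $\varepsilon\mu/2$. Outside an event of probability $O(\varepsilon)$, there are then at least $\varepsilon\mu/4$ such requests. At least half of them have their receiver on the same side.

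A *lift* is a triple $(t,u,w)$ such that $u$ receives a request of $H$ at time $t\le1/b$ and $uw$ was good just before $t$.

**Case 1: that side is $A$.** There are at least $\varepsilon^2\mu a/32$ lifts with $u\in A$. Put $\tau=\varepsilon^4/a$. Discard a lift if $w$ is the sender, if another request meets $u$ or $w$ during $(t,t+\tau]$, or if $t+\tau>1/b$.

The expected number of requests of $H$ is at most $\mu$. So the unconditional expected number of discarded lifts is at most $\mu(1+3\varepsilon^4a)\le4\varepsilon^4\mu a$. Outside an event of probability $O(\varepsilon)$, at least $\varepsilon^2\mu a/64$ lifts remain.

Each remaining lift keeps the sum on $uw$ at least $k+1$ for time $\tau$. For a given edge, these intervals are disjoint. Thus $\gamma_{k+1}\ge\varepsilon^6/64\ge\varepsilon^{12}$.

**Case 2: that side is $B$.** There are at least $\varepsilon^2N/32$ lifts with $u\in B$. Put $\tau=\varepsilon^4/b$. Discard a lift if another request meets $u$ during $(t,t+\tau]$. The expected number discarded is at most $\varepsilon^4N$. Outside an event of probability $O(\varepsilon)$, at least $\varepsilon^2N/64$ remain.

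Divide $[0,1/b]$ into $\varepsilon^{-4}$ blocks of length $\tau$. Classify the remaining lifts by $w$, by the block containing $t$, and by the value $x_{t^-}(w)$. On $\mathcal S$ there are at most $|A|\varepsilon^{-4}h\le N/(a\varepsilon^5)$ classes. The average class size is at least $\varepsilon^7a/64\ge2$. By convexity, the number of pairs of lifts in a common class is at least
$$\varepsilon^9Na/2^{14}\ge\varepsilon^{10}Na.$$

Consider such a pair $(t,u,w)$, $(t',u',w)$ with $t<t'$. Just before $t'$, the vertex $u$ still has its increased value, and $w$ has the value it had just before $t$. So the sum on $uw$ is at least $k+1$. For a fixed later lift, distinct earlier lifts have distinct vertices $u$.

Let $Z_t(w)$ count the edges of $H$ at $w$ with sum at least $k+1$. Define a process $Y$ as follows. Whenever a request of $H$ arrives, at time $t'$ and with endpoint $u'\in B$, increase $Y$ by $\sum_{w:\,u'w\in H}Z_{t'^-}(w)$. The preceding paragraph shows that $Y\ge\varepsilon^{10}Na$ at time $1/b$.

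The compensator of $Y$ is at most
$$ab\int_0^{1/b}g_{k+1}(t)\,dt=aN\gamma_{k+1}.$$
So the probability that $Y\ge\varepsilon^{10}Na$ and $\gamma_{k+1}<\varepsilon^{12}$ is at most $\varepsilon^2$. This proves (8). ∎

**If $G$ is regular,** apply Lemma 9 to a maximum cut, with $a=b=\Delta$ and $N=n\Delta$. Here $|H|\ge N/4$ and $|E|/b\le T/2$. We obtain $M_T=\Omega(\log\log\Delta)$.

**If $T\ge n^3$,** put $d=\exp(\sqrt{\log n})$. If $\Delta(G_d)\ge\log\log\Delta$, then
$$\rho\ge\min\{\log\log\Delta,(\log n)^{1/6}\}=\Omega(\log\log\Delta),$$
and Section 6.1 suffices.

Otherwise, the set $E'$ of edges with an endpoint of degree greater than $d$ is nonempty. Every vertex has at most $\log n$ edges outside $E'$. So the vertices incident to $E'$ have total degree at most $2|E'|(1+\log n)$.

Take a cut of these vertices that contains at least half of $E'$, and split each side into dyadic degree classes. This gives sets $A,B$ with degrees in $(a/2,a]$ and $(b/2,b]$, where $a\ge b\ge1$, joined by $\Omega(|E'|/\log^2n)$ edges of $E'$. In particular $a>d$.

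With $N=4|E'|(1+\log n)$, we have $N\ge\max\{a|A|,b|B|\}$ and
$$|H|=\Omega(N/\log^3n)=\Omega(N/\log^6a).$$
Also $|E|/b\le T/2$. Lemma 9 gives $M_T=\Omega(\log\log a)=\Omega(\log\log\Delta)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

A *tie at $k$* is a request whose endpoints both have discrepancy $k$.

**Greedy.** For integers $k\ge0$, put $W_k=\sum_u(x(u)-k)_+$. By convexity, Greedy increases $W_k$ only on a tie at $k$, and then by exactly $1$.

By symmetry, suppose some vertex reaches $+D$. Put $b_j=1+\binom j2$, and let $t_j\le\infty$ be the first time that $W_{D-j}\ge b_j$. Then $t_1$ is finite and $t_1<t_0$. We use backward induction as in [6].

Suppose $1\le j<D$ and $t_j<t_{j-1}$, and put $k=D-j$. The request at time $t_j$ is a tie at $k$. Just before it, $W_k=b_j-1$ and $W_{k+1}\le b_{j-1}-1$. The quantity $W_{k-1}-2W_k+W_{k+1}$ counts the vertices at $k$, so it is at least $2$. Hence
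$$W_{k-1}\ge2b_j-b_{j-1}+1=b_{j+1},$$
and $t_{j+1}<t_j$.

Thus there are at least $b_j$ ties at $D-j$ for each $1\le j\le D$. Their total number is at least
$$\sum_{j=1}^Db_j=D+\binom{D+1}3=\frac{D^3+5D}6.$$

**The adversary.** It requests only ties, so the multiset of discrepancies does not depend on the algorithm. This is the chip game of [4].

Suppose each of the values $1,\dots,j$ is held by exactly one vertex. Request a tie between two fresh vertices, followed by ties at $1,\dots,j$. Among the positive values, these $j+1$ requests replace $j$ by $j+1$. For $j=0$, the operation creates the value $1$.

Performing the operations $j,j-1,\dots,0$ in turn changes the positive values from $\{1,\dots,j\}$ to $\{1,\dots,j+1\}$, using $\binom{j+2}2$ requests. So $\{1,\dots,D-1\}$ is reached after $\binom{D+1}3$ requests. Another $D$ requests produce the value $D$. ∎
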